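# A short proof that type A Hecke algebra blocks of weight at least two are Schurian-infinite

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ariki, Lyle and Speyer proved that, in quantum characteristic $e\ge3$, every block of weight at least 2 of a type A Hecke algebra has infinitely many Schurian modules. We give a short proof. The Jantzen sum formula produces a square or a four-pointed star in the quiver of the block in characteristic zero. An elementary argument with lattices then gives the theorem in every characteristic at once.

## 1. Introduction

Let $F$ be an algebraically closed field of characteristic $p\ge0$. Let $H_F$ be the Hecke algebra of $\mathfrak S_n$ over $F$ with parameter $q\in F^\times$. Its *quantum characteristic* is the least $e$ with $1+q+\dots+q^{e-1}=0$. If there is no such $e$, all blocks have weight 0, so we take $e$ finite. All modules are finitely generated. An $H_F$-module is *Schurian*, or a *brick*, if its endomorphism ring is $F$.

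**Theorem** (Ariki–Lyle–Speyer [ALS]). *Let $e\ge3$ and let $p$ be arbitrary. Every block of $H_F$ of weight $w\ge2$ has infinitely many isomorphism classes of bricks. Consequently, a block is Schurian-finite if and only if it is representation-finite.*

The last sentence follows from the one before it, because bricks are indecomposable and blocks of weight at most 1 are representation-finite [EN].

**Previous work.** The proof in [ALS] treats weights 2, 3 and at least 4 separately. There are five families of cores in each of weights 2 and 3, split further into Scopes classes, and an eleven-case table in higher weight. It uses:

- Shan's theorem on Jantzen filtrations;
- row and runner removal, a graded Scopes equivalence, and LLT computations;
- the adjustment matrices in weights 2 and 3;
- separate module-theoretic arguments for $(e,p)=(3,2)$.

Speyer [Sp] extended this method to prove that these blocks are strictly wild, with the possible exception of one Scopes class. The method is carried over to type B in [ALSW]. I know of no simpler proof in the literature.

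**What is new.** The proof below uses none of the items in this list. It has two steps.

1. In characteristic zero, the quiver of the block contains a square or a four-pointed star (Section 3). We read this off from the sum formula in three cases, each uniform in $e$. Every calculation is displayed.
2. Such a subgraph in characteristic zero forces infinitely many bricks in characteristic $p$ (Section 4). No decomposition numbers or extension groups are computed in characteristic $p$. This step works even when the subgraph disappears modulo $p$.

The idea of locating these two graphs through graded decomposition numbers equal to $v$ comes from [ALS]. In weight 2 our partitions are essentially theirs. Step 2 adapts Langton's semistable reduction [L], using King's stability [K] and Schofield's determinantal semi-invariants [Sc], and is proved here in full. We use no result of [ALS], [Sp] or [ALSW].

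## 2. Standard facts

We use the Dipper–James labelling, in which simple modules are indexed by $e$-regular partitions. References that use $e$-restricted partitions are translated by conjugating partitions and twisting by the sign automorphism.

The *beads* of a partition $\lambda$ are the integers $\lambda_i-i$ for $i\ge1$. The other integers are *gaps*. A *runner* is a residue class modulo $e$. A *slide* $u\to u'$ moves a bead to a gap, and *jumps* the beads strictly between $u$ and $u'$.

A slide $u\to u-e$ that jumps $h$ beads removes a rim $e$-hook meeting $h+1$ rows. A partition has *core* $\rho$ and *weight* $w$ if $w$ such slides lead to a partition $\rho$ admitting no more.

A partition is $e$-singular exactly when some gap $g$ is followed by beads $g+1,\dots,g+e$. Since $e\ge3$, this gives the following test.

> **Regularity test.** If every possible slide $u\to u-e$ jumps at most one bead, the partition is $e$-regular.

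We quote three general results.

**(F1) Specht modules** [M1, Chapter 3 and Corollary 5.38]. Specht modules $S^\lambda$ are defined over any base ring, are free over it, and commute with base change. Over any field of quantum characteristic $e$, the simple modules $L^\mu$ are absolutely simple and are indexed by the $e$-regular partitions. We have $[S^\mu:L^\mu]=1$, and $[S^\lambda:L^\mu]=0$ unless $\lambda\unlhd\mu$. Thus the $[S^\mu]$ with $\mu$ $e$-regular form a $\mathbb Z$-basis of the Grothendieck group. Two Specht modules lie in the same block exactly when their partitions have the same core.

**(F2) The grading in characteristic zero.** Over a field of characteristic zero, the Hecke algebra and its Specht, simple and projective modules have gradings with the following properties. The graded decomposition numbers $d_{\lambda\mu}(v)=[S^\lambda:L^\mu]_v$ satisfy
$$d_{\mu\mu}=1,\qquad d_{\lambda\mu}\in v\,\mathbb Z_{\ge0}[v]\quad(\lambda\ne\mu)$$
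[BK, Theorem 5.14 and Corollary 5.15]. The graded Cartan numbers are $c_{\lambda\mu}=\sum_\nu d_{\nu\lambda}d_{\nu\mu}$ [HM, Theorem 2.17]. These numbers are unchanged by field extension. Throughout, $d_{\lambda\mu}$ refers to characteristic zero.

**(F3) The sum formula in characteristic zero.** Let $g$ be a gap of $\lambda$ and let $u_1>u_2>g$ be beads. In the decreasing sequence of beads, replace $u_1$ by $u_1+u_2-g$ and $u_2$ by $g$. Put $\lambda(g,u_1,u_2)=0$ if the new sequence has a repetition. Otherwise let $\lambda(g,u_1,u_2)$ be the partition obtained by sorting, multiplied by the sign of the sorting permutation. Set $\epsilon(h)=1$ if $e\mid h$ and $\epsilon(h)=0$ otherwise, and define the formal sum
$$J(\lambda)=\sum_\nu J_{\lambda\nu}\,\nu=\sum_{g<u_2<u_1}\bigl(\epsilon(u_1-g)-\epsilon(u_2-g)\bigr)\,\lambda(g,u_1,u_2).$$
Every partition in this sum strictly dominates $\lambda$. For $e$-regular $\mu$,
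$$d_{\lambda\mu}'(1)=\sum_\nu J_{\lambda\nu}\,d_{\nu\mu}(1). \tag{1}$$
Both sides count the occurrences of $L^\mu$ in the Jantzen sum of $S^\lambda$. For the right side this is the Jantzen–Schaper formula [JM]. For the left side it is the case $p=0$ of [M2, Main Theorem]. The identity goes back to Ryom-Hansen [R].

By (F2), equation (1) has the following consequence.

> **Rule.** Let $\lambda\ne\mu$. If the right side of (1) is $0$, then $d_{\lambda\mu}=0$. If it is $1$, then $d_{\lambda\mu}=v$.

It is convenient to rewrite $J$. A *move* on $\lambda$ consists of two successive slides,
$$g+se\to g\quad\text{and then}\quad u\to u+se,\qquad\text{where } s\ge1,\quad u>g,\quad u\not\equiv g \pmod e .$$
If the two slides jump $h$ beads in total and produce $\nu$, the move contributes $(-1)^{h+1}\nu$. Then
$$J(\lambda)=\sum_{\text{moves}}(-1)^{h+1}\nu. \tag{2}$$
Indeed, in a nonzero term of $J(\lambda)$, exactly one of $u_1,u_2$ has the form $g+se$. Call the other $u$. If $u=u_1$, the coefficient is $-1$ and the substitution is the move. If $u=u_2$, the coefficient is $+1$ and the substitution differs from the move by a transposition.

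## 3. A square or a star

Fix a core $\rho$ and a weight $w\ge2$. Let $\Gamma$ be the graph whose vertices are the $e$-regular partitions with this core and weight. Join $\lambda$ and $\mu$ when $d_{\lambda\mu}=v$ or $d_{\mu\lambda}=v$.

**Proposition 1.** *The graph $\Gamma$ contains a 4-cycle or a vertex with at least four neighbours.*

Let $x$ be the largest bead of $\rho$, and call its runner the *main runner*. Let $y$ be the largest bead off the main runner. Let $r\ge1$ be the number of beads larger than $y$, so that
$$x-re<y<x-(r-1)e .$$
The following three cases cover all $r\ge1$ and $w\ge2$.

### Case 1: $r=1$, or $r=2$ and $w\ge3$

If $r=1$, put $\kappa=\rho$ and $m=w$. If $r=2$, obtain $\kappa$ from $\rho$ by the slide $y\to y+e$, and put $m=w-1$. In either case $m\ge2$, and the three largest beads of $\kappa$ satisfy
$$a>b>c\ge a-e.$$
Define partitions of core $\rho$ and weight $w$ by replacing these three beads with
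$$
\begin{aligned}
A&=(a+me,\ b,\ c), & B&=(b+me,\ a,\ c),\\
C&=(a+(m-1)e,\ b+e,\ c),\qquad & D&=(a+(m-1)e,\ c+e,\ b).
\end{aligned}
$$
When $c>a-e$, we also use $E=(c+me,\ a,\ b)$. Each triple is in decreasing order.

These partitions agree with $\rho$ from the fourth row on, so any removable rim $e$-hook lies in the first three rows. It cannot meet all three rows, because the first and third beads differ by more than $e$. Thus they are $e$-regular by the test.

Suppose that $\lambda$ and $\mu$ are on this list and that $\nu$ contributes to (1). Then $\lambda\unlhd\nu\unlhd\mu$. So $\nu$ agrees with them from the fourth row on, and its third bead is at least $c$. We may therefore discard all moves with $g<c$.

In any remaining move, $g$ is smaller than the second bead and shares a runner with a larger bead. This leaves only $g\in\{a,b,c\}$. There is no such move on $A$, and the others are as follows.

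| Partition | First slide | Second slide | Jumps | Term |
|---|---|---|---|---|
| $B$ | $b+me\to b$ | $a\to a+me$ | $1+0$ | $+A$ |
| $C$ | $a+(m-1)e\to a$ | $b+e\to b+me$ | $1+0$ | $+B$ |
| $C$ | $b+e\to b$ | $a+(m-1)e\to a+me$ | $0+0$ | $-A$ |
| $E$ | $c+me\to c$ | $b\to b+me$ | $2+1$ | $+B$ |
| $E$ | $c+me\to c$ | $a\to a+me$ | $2+0$ | $-A$ |
| $D$ | $c+e\to c$ | $b\to b+e$ | $1+0$ | $+C$ |
| $D$, if $c>a-e$ | $c+e\to c$ | $a+(m-1)e\to a+me$ | $1+0$ | $+A$ |
| $D$, if $c>a-e$ | $a+(m-1)e\to a$ | $c+e\to c+me$ | $1+0$ | $+E$ |
| $D$, if $c=a-e$ | $c+me\to c$ | $b\to b+me$ | $2+1$ | $+B$ |

Up to discarded terms, we obtain
$$J(A)=0,\qquad J(B)=A,\qquad J(C)=B-A. \tag{3}$$
If $c=a-e$, then $J(D)=B+C$. If $c>a-e$, then
$$J(E)=B-A,\qquad J(D)=A+C+E. \tag{4}$$
In both situations the Rule gives the following values in turn. Entries involving $E$ are omitted when $c=a-e$.

- For $\mu=A$: $\ d_{BA}=v$, then $d_{CA}=d_{EA}=0$, then $d_{DA}=v$.
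- For $\mu=B$: $\ d_{AB}=0$, then $d_{CB}=v$.
- For $\mu=C$: $\ d_{AC}=d_{BC}=d_{EC}=0$, then $d_{DC}=v$.

Hence $A,B,C,D$ form a 4-cycle.

### A lemma for the other two cases

Let $\alpha$ be a partition with $\ell(\alpha)$ nonzero parts, and let $j\ge0$. Assume that
$$|\alpha|+j=w,\qquad \ell(\alpha)+j\le r .$$
Define $(\alpha\mid j)$ from $\rho$ by adding $\alpha_ie$ to the $i$th largest bead on the main runner, for each $i$, and adding $je$ to $y$.

**Lemma 2.** *The partitions $(\alpha\mid j)$ are $e$-regular. If $j\ge1$ and $\beta$ is obtained by adding one box to $\alpha$, then $(\alpha\mid j)$ and $(\beta\mid j-1)$ are adjacent in $\Gamma$.*

*Proof.* The smallest gap on the main runner of $(\alpha\mid j)$ is $x-(\ell(\alpha)-1)e$, which exceeds $y+je$. Thus:

$$\text{every gap on the main runner exceeds every bead off that runner.} \tag{5}$$

A slide $u\to u-e$ on the main runner therefore jumps no beads. The only other such slide is $y+je\to y+(j-1)e$, for $j\ge1$. It jumps exactly one bead, which lies on the main runner. This proves regularity.

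By (5), the gap $g$ of a move cannot lie on the main runner. So every move lowers $y+je$ by $se$, where $1\le s\le j$, and raises a bead on the main runner by $se$. The result is $(\beta\mid j-s)$, where $\beta$ is $\alpha$ with $s$ boxes added. In particular, $\ell(\beta)+j-s\le r$ still holds.

For $s=1$, each way of adding a box occurs once, with $1+0$ jumps. Hence $J(\alpha\mid0)=0$, and for $j\ge1$,
$$J(\alpha\mid j)=\sum_{\beta=\alpha+\square}(\beta\mid j-1)\ +\ \text{terms }\pm(\gamma\mid i)\text{ with } i\le j-2.$$
Fix $\mu=(\beta\mid k)$. By the Rule and induction on $j$, we have $d_{(\alpha\mid j),\mu}=0$ whenever $j\le k$ and $(\alpha\mid j)\ne\mu$. For $j=k+1$ and $\beta=\alpha+\square$, the Rule then gives $d_{(\alpha\mid j),\mu}=v$. ∎

### Case 2: $r\ge3$ and $w\ge3$

By Lemma 2, the partitions
$$\bigl((w-1,1)\mid0\bigr),\quad \bigl((w-1)\mid1\bigr),\quad \bigl((w-2)\mid2\bigr),\quad \bigl((w-2,1)\mid1\bigr)$$
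form a 4-cycle.

### Case 3: $r\ge2$ and $w=2$

Let $z$ be the second largest bead of $\rho$ off the main runner, so that $y>z\ge y-e$. Put
$$A=((2)\mid0),\qquad A'=((1,1)\mid0),\qquad B=((1)\mid1),\qquad C=(\varnothing\mid2).$$
Obtain $D$ from $\rho$ by the slide $z\to z+2e$. When $z>y-e$, also obtain $E$ from $\rho$ by the slides $x\to x+e$ and $z\to z+e$. Both satisfy (5).

The only slide $u\to u-e$ on $D$ is $z+2e\to z+e$ if $z>y-e$, and $y\to z$ if $z=y-e$. It jumps one bead, so $D$ is $e$-regular. We do not need $E$ to be $e$-regular.

By Lemma 2 and its proof, $B$ is adjacent to $A$, $A'$ and $C$, and
$$J(A)=J(A')=0,\qquad J(B)=A+A'.$$
We now apply (1) only with $\mu\in\{A,B,C\}$. For these $d_{A'\mu}=0$, so we discard the moves that produce $A'$. By (5), the gap of a move lies off the main runner. The remaining moves on $C$, $E$ and $D$ are therefore as follows.

| Partition | First slide | Second slide | Jumps | Term |
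|---|---|---|---|---|
| $C$ | $y+2e\to y+e$ | $x\to x+e$ | $1+0$ | $+B$ |
| $C$ | $y+2e\to y$ | $x\to x+2e$ | $2+0$ | $-A$ |
| $E$ | $z+e\to z$ | $y\to y+e$ | $2+1$ | $+B$ |
| $E$ | $z+e\to z$ | $x+e\to x+2e$ | $2+0$ | $-A$ |
| $D$ | $z+2e\to z$ | $x\to x+2e$ | $3+0$ | $+A$ |
| $D$, if $z>y-e$ | $z+2e\to z$ | $y\to y+2e$ | $3+2$ | $+C$ |
| $D$, if $z>y-e$ | $z+2e\to z+e$ | $x\to x+e$ | $1+0$ | $+E$ |
| $D$, if $z=y-e$ | $y\to z$ | $x\to x+e$ | $1+0$ | $+B$ |

If $z>y-e$, we obtain equations (3) and (4) again. So $A,B,C,D$ form a 4-cycle, exactly as in Case 1.

If $z=y-e$, we obtain $J(D)=A+B$. Since $d_{AB}=0$, the Rule gives $d_{DB}=v$. So $B$ has the four neighbours $A,A',C,D$.

This completes the proof of Proposition 1. ∎

**Example.** Let $e=3$ and $w=2$. For the empty core, the cycle is $(6),(5,1),(3,3),(3,2,1)$. For the core $(3,1,1)$, the vertex $(6,3,2)$ has neighbours $(9,1,1)$, $(6,4,1)$, $(5,4,2)$ and $(3,3,2,2,1)$.

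## 4. Bricks in every characteristic

Choose a complete discrete valuation ring $\mathcal O$ with uniformiser $\pi$, residue field $F$ and fraction field $K$ of characteristic zero, containing a primitive $e$th root of unity $\zeta$ that lifts $q$. Such a ring always exists:

- If $p=0$, take $F[[\pi]]$ and $\zeta=q$.
- If $p>0$ and $q\ne1$, take the Witt vectors $W(F)$ and the Teichmüller lift of $q$.
- If $p>0$ and $q=1$, then $e=p$. Adjoin a primitive $p$th root of unity to $W(F)$.

Let $H_{\mathcal O}$ and $H_K$ be the Hecke algebras with parameter $\zeta$. A *lattice* in an $H_K$-module is a finitely generated $H_{\mathcal O}$-submodule that spans it.

Reduction of lattices modulo $\pi$ defines the decomposition map from the Grothendieck group of $H_K$ to that of $H_F$. It sends $[S^\lambda]$ to $[S^\lambda]$. By (F1) it is an isomorphism, and it matches the blocks with the same core. We identify the two groups.

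**Lemma 3.** *Let $f:Q\to P$ be a map of projective $H_K$-modules, and define a linear form on the Grothendieck group by*
$$\theta=\dim\operatorname{Hom}(P,-)-\dim\operatorname{Hom}(Q,-).$$
*Let $X$ be an $H_K$-module such that $\operatorname{Hom}(f,X)$ is bijective. Then $[X]$ is a sum of classes of $H_F$-bricks $N$ with $\theta(N)=0$.*

*Proof.* **Making $f$ integral.** The indecomposable projectives are dual to the simple modules, and projective $H_F$-modules lift to $H_{\mathcal O}$. So there are projective $H_{\mathcal O}$-modules $P',Q'$ with
$$\theta(N)=\dim\operatorname{Hom}(P',N)-\dim\operatorname{Hom}(Q',N)$$
for all $H_F$-modules $N$. Since $\operatorname{Hom}$ out of a projective commutes with base change, $KP'$ and $KQ'$ represent $\theta$ on $H_K$-modules. Thus $KP'\oplus Q\cong KQ'\oplus P$.

After adding a large free module to both $P'$ and $Q'$, we may write $KQ'\cong Q\oplus R$. Then $KP'\cong P\oplus R$. A suitable multiple $\pi^i(f\oplus1_R)$ restricts to a map $Q'\to P'$.

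**Choosing a lattice.** For each lattice $M$ in $X$, the induced map
$$\operatorname{Hom}(P',M)\longrightarrow\operatorname{Hom}(Q',M)$$
becomes bijective over $K$. So it is injective, and its cokernel has some finite length $\delta(M)\ge0$. Choose $M$ with $\delta(M)$ minimal.

Every quotient of $M/\pi M$ has the form $M/M'$ for a lattice $M'$ in $X$. Apply the exact functors $\operatorname{Hom}(P',-)$ and $\operatorname{Hom}(Q',-)$ to $0\to M'\to M\to M/M'\to0$. The snake lemma gives
$$\theta(M/M')=\delta(M')-\delta(M)\ge0 .$$
Also $\theta(M/\pi M)=\theta(X)=0$. Call an $H_F$-module *semistable* if $\theta$ vanishes on it and is nonnegative on all its quotients. We have shown that $M/\pi M$ is semistable.

**Extracting bricks.** Let $N$ be nonzero and semistable. If $N$ has a proper nonzero submodule $U$ with $\theta(U)=0$, then $U$ and $N/U$ are both semistable.

Otherwise every proper nonzero submodule of $N$ has $\theta<0$. The image of an endomorphism is also a quotient of $N$, so it has $\theta\ge0$. Hence every nonzero endomorphism is surjective, and therefore invertible. As $F$ is algebraically closed, $N$ is a brick.

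By induction on dimension, $M/\pi M$ is filtered by bricks on which $\theta$ vanishes. ∎

### Proof of the Theorem

Let $\mathcal B$ be the block of $H_F$ with core $\rho$ and weight $w\ge2$. By Proposition 1, $\Gamma$ has a subgraph $\Delta$, not necessarily induced, that is a square or a four-pointed star. Orient the square alternately, and orient the star towards its centre.

**Step 1: representations of $\Delta$ give $H_K$-modules.** Let $\Lambda$ be the graded basic algebra of the block of $H_K$ with core $\rho$. By (F2), each $c_{\lambda\mu}$ is a polynomial in $v$, with constant term $1$ if $\lambda=\mu$ and $0$ otherwise. Its coefficient of $v$ is positive when $\lambda$ and $\mu$ are adjacent.

So $\Lambda$ is nonnegatively graded, $\Lambda_0$ is spanned by the primitive idempotents, and each edge of $\Gamma$ gives nonzero elements of degree 1 in both directions. The quiver $\Delta$ has no paths of length two. Hence its path algebra $K\Delta$ is a quotient of $\Lambda/\Lambda_{\ge2}$. By Morita equivalence, we may regard representations of $\Delta$ as $H_K$-modules in this block.

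**Step 2: a sequence of representations.** For $k\ge1$, let $V\subset W$ be the spaces of polynomials in $K[t]$ of degree less than $k$ and at most $k$, respectively. Define a representation $X_k$ of $\Delta$ as follows.

- *Square.* Put $V$ and $W$ at the two sources, and $W$ at both sinks. The maps from $V$ are $u\mapsto u$ and $u\mapsto tu$. The other two maps are identities.
- *Star.* Put $W\oplus W$ at the centre and $V,W,W,W$ at the sources. The four maps send $u$ to $(u,tu)$, $(u,0)$, $(0,u)$ and $(u,u)$, respectively.

In both cases, a morphism $X_{k+1}\to X_k$ is determined by a single linear map $\varphi$ between the spaces $W$. This map satisfies $\varphi(t^i)=t^i\varphi(1)$ for $0\le i\le k+1$. Since $\varphi(t^{k+1})$ has degree at most $k$, we get $\varphi=0$. Thus
$$\operatorname{Hom}(X_{k+1},X_k)=0 .$$
The Euler form of $\Delta$ on dimension vectors is $\langle \mathbf a,\mathbf b\rangle=\sum_ia_ib_i-\sum_{i\to i'}a_ib_{i'}$. For both quivers it gives
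$$\langle X_j,X_l\rangle=jl+(j+1)(l+1)-2j(l+1)=l-j+1 .$$

Take a projective resolution $0\to\bar Q\to\bar P\to X_{k+1}\to0$ over $K\Delta$. Lift $\bar Q\to\bar P$ to a map $f_k$ between their projective covers over $H_K$, and let $\theta_k$ be the associated linear form.

For a representation $X$ of $\Delta$, the map $\operatorname{Hom}(f_k,X)$ is the map $\operatorname{Hom}(\bar P,X)\to\operatorname{Hom}(\bar Q,X)$. So its kernel is $\operatorname{Hom}(X_{k+1},X)$, and $\theta_k(X)=\langle X_{k+1},X\rangle$. Therefore
$$\theta_k(X_l)=l-k. \tag{6}$$
In particular, $\operatorname{Hom}(f_k,X_k)$ is an injection between spaces of equal dimension, and so is bijective.

**Step 3: counting.** Suppose that $\mathcal B$ has only finitely many bricks. Then there are $k\ne l$ such that $\theta_k$ and $\theta_l$ vanish on exactly the same bricks of $\mathcal B$.

By Lemma 3, $[X_l]$ is a sum of classes of $H_F$-bricks on which $\theta_l$ vanishes. These bricks lie in $\mathcal B$, because the decomposition map respects blocks. So $\theta_k$ vanishes on them too, and $\theta_k(X_l)=0$. This contradicts (6). ∎
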